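\documentclass[a4paper, 11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\title{Multi-Paving via a Zero-Free Polydisc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ravichandran and Srivastava proved that $k$ zero diagonal Hermitian contractions
have a common paving into at most $18k\epsilon^{-2}$ blocks, on each of which all
their eigenvalues are less than $\epsilon$. We give a short proof that uses only
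linear algebra and Cauchy's integral formula. The root bound of Marcus, Spielman
and Srivastava is replaced by an induction based on a classical fact: the linear
Taylor polynomial of a bounded analytic function obeys the same bound on a disc of
half the radius. A single monotonicity statement then chooses the paving and
separates the $k$ matrices. The argument also gives a bound in which $k$ is replaced
by a sum of squared column norms.
\end{abstract}

\section{Introduction}

The paving conjecture of Anderson \cite{And79}, an equivalent form of the
Kadison--Singer problem, was settled by Marcus, Spielman and Srivastava \cite{MSS15}.
Their theorem splits the index set of any zero diagonal matrix into a number of blocks
depending only on $\epsilon$, so that compressing to a block reduces the norm by a
factor $\epsilon$. Paving $k$ matrices one after another requires exponentially many
blocks in $k$. Ravichandran and Srivastava showed that linearly many are enough. Below,
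$P_X$ is the coordinate projection onto $X\subseteq[n]$, and blocks may be empty.

\begin{theorem}[\cite{RS17}]\label{thm:paving}
Let $A^{(1)},\ldots,A^{(k)}\in M_n(\C)$ be zero diagonal Hermitian contractions and let
$0<\epsilon\le1$. There is a partition $X_1\amalg\cdots\amalg X_r=[n]$ with
$r\le 18k\epsilon^{-2}$ such that
\[\lmax\big(P_{X_c}A^{(j)}P_{X_c}\big)<\epsilon,\qquad c\in[r],\ j\in[k].\]
\end{theorem}

For $\epsilon>1$ one block suffices. The order $k\epsilon^{-2}$ is best possible
\cite{RS17}. Our purpose is to give a simpler proof of Theorem \ref{thm:paving}, which
at no extra cost yields the following stronger statement.

\begin{theorem}\label{thm:main}
Let $A^{(1)},\ldots,A^{(k)}\in M_n(\C)$ be zero diagonal Hermitian contractions, and put
\[\sigma^2:=\max_{i\in[n]}\sum_{j=1}^k\|A^{(j)}e_i\|^2\le k.\]
For every integer $r\ge1$ there is a partition $X_1\amalg\cdots\amalg X_r=[n]$ such that
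\[\lmax\big(P_{X_c}A^{(j)}P_{X_c}\big)<\sigma\sqrt{\frac8r}+\frac2r,
\qquad c\in[r],\ j\in[k].\]
\end{theorem}

This gives Theorem \ref{thm:paving} with $13$ in place of $18$. That gain is only a matter
of rounding, since for $\sigma^2=k$ the same estimate is implicit in \cite{RS17}. We have
not seen the dependence on $\sigma$ stated before.

The other proof of multi-paving that we know is due to Bownik \cite{Bow24}. He derives it
from a block diagonal extension of the theorem of \cite{MSS15}. Both his proof and the
original one quote the bound of \cite{MSS15} on the roots of mixed characteristic
polynomials, and add to it an interlacing argument and a root comparison theorem. Leake and
Ravichandran \cite{LR16} treat one matrix by a direct barrier argument, and Xu, Xu and Zhu
\cite{XXZ21} obtain simultaneous pavings of positive semidefinite matrices. Weaver's form
of the Kadison--Singer problem now also has proofs without interlacing
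\cite{AS26,EJ26,Kat26}, including a short one communicated by Bansal \cite{Ban26}. We do not
know of a derivation of Theorem \ref{thm:paving} by those methods.

\subsubsection*{Techniques and Organization}
The proof in \cite{RS17} is built on the mixed determinantal polynomial of the tuple that
contains $r$ copies of each $A^{(j)}$, one for each block. It has three parts:
\begin{enumerate}
\item[(I)] the largest root of this polynomial is small;
\item[(II)] by interlacing, the polynomial of some paving has a largest root that is no bigger;
\item[(III)] that root controls the largest eigenvalue of each matrix on each block.
\end{enumerate}
We keep this plan and this polynomial, but attach a weight to every pair consisting of a
matrix and an index. Write $M(S)$ for the principal submatrix of $M$ indexed by $S$; an empty
determinant equals $1$.

\begin{definition}\label{def:q}
Let $M_1,\ldots,M_m\in M_n(\C)$ be zero diagonal Hermitian matrices. For an $m\times n$
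array $w=(w_{bi})$, set
\[q(w):=\sum_{S_1,\ldots,S_m}\ \prod_{b=1}^m\Big(\det\big[-M_b(S_b)\big]\prod_{i\in S_b}w_{bi}\Big),\]
where the sum is over all $m$-tuples of pairwise disjoint subsets of $[n]$. We call $w$
\emph{admissible} if its entries are nonnegative and $q(tw)>0$ for all $t\in[0,1]$.
\end{definition}

If $\mathbf 1$ is the array of ones, then $x^nq(\mathbf 1/(mx))$ is the mixed determinantal
polynomial of \cite{LR16,RS17}; see also \cite{BB08}. Parts (II) and (III) become the two
cases of one statement.

\begin{theorem}\label{thm:column}
Let $w$ be admissible, and let $w'$ be a nonnegative array that agrees with $w$ outside one
column. If $q(w')>0$, or if $w'\le w$ entrywise, then $w'$ is admissible.
\end{theorem}

Part (I) takes the following form.

\begin{theorem}\label{thm:uniform}
Suppose that the $M_b$ are contractions and that $\sum_b\|M_be_i\|^2\le v$ for all $i$,
where $v>0$. Then $\theta\mathbf 1$ is admissible for $\theta=(\sqrt{8v}+2)^{-1}$.
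\end{theorem}

The main simplification is in the proof of Theorem \ref{thm:uniform}. As in the barrier
argument of \cite{MSS15}, we treat one variable at a time and follow the logarithmic
derivatives; the identity \eqref{eq:update} is a form of their update formula. That argument
needs the logarithmic derivatives to be monotone and convex on a real orthant, which is a
consequence of real stability. We ask only that they be bounded on a complex polydisc.
Rogosinski's inequality then shows that the bound persists. Stability enters only in Theorem
\ref{thm:column}, and the little that we need is proved below. The use of positivity along a
segment, and its inheritance by smaller weights, has a precedent in the work of Scott and Sokal
on the independence polynomial \cite{SS05}.

Section \ref{sec:prelim} contains the preliminaries. Theorems \ref{thm:column} and
\ref{thm:uniform} are proved in Sections \ref{sec:column} and \ref{sec:polydisc}, and are
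combined in Section \ref{sec:paving}.

\section{Preliminaries}\label{sec:prelim}

\subsubsection*{Multiaffine Parts}
For a polynomial $p(y_1,\ldots,y_n)$, let
\[L_ip:=p|_{y_i=0}+y_i\,(\partial_ip)|_{y_i=0},\qquad Lp:=L_1\cdots L_np.\]
Thus $L$ deletes every monomial divisible by the square of a variable. Put
$Y=\operatorname{diag}(y_1,\ldots,y_n)$ and $W_b=\operatorname{diag}(w_{b1},\ldots,w_{bn})$.
Expanding each determinant in principal minors gives
\begin{equation}\label{eq:L}
q(wY)=L\prod_{b=1}^m\det\big[I-YW_bM_b\big],
\end{equation}
where $wY$ is $w$ with its $i$th column multiplied by $y_i$. The following properties of $q$
can be read from Definition \ref{def:q}.
\begin{enumerate}
\item[(a)] It has real coefficients and is an affine function of each column of $w$.
\item[(b)] It has constant term $1$, and no linear terms because the diagonals vanish.
\item[(c)] If $w$ vanishes outside row $b$, then $q(w)=\det[I-W_bM_b]$.
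\end{enumerate}

\subsubsection*{Half-Planes and Discs}
Let $\HH$ be the open upper half-plane and $U=\HH\cup\{0\}$. The first lemma combines two
standard facts about stable polynomials; see \cite{COSW04,BB08}.

\begin{lemma}\label{lem:stable}
If $w$ is nonnegative, then $q(wY)\ne0$ for all $y\in U^n$.
\end{lemma}
\begin{proof}
The diagonal matrix $D=YW_b$ has its diagonal entries in $U$. If $S$ indexes the nonzero ones,
then
\[\det[I-DM_b]=\det[D(S)]\,\det\big[D(S)^{-1}-M_b(S)\big]\ne0,\]
because the last matrix has negative definite imaginary part. By \eqref{eq:L}, it remains to
show that each $L_i$ preserves the property of having no zeros in $U^n$. Fixing the other
variables in $U$, consider a univariate polynomial $g(z)=g(0)\prod_\nu(1-z/z_\nu)$ with no zeros
in $U$. Then
\[g(0)+zg'(0)=g(0)\Big(1-z\sum_\nu 1/z_\nu\Big).\]
This has no zeros in $U$, since $\im(1/z_\nu)\ge0$ while $\im(1/z)<0$ for $z\in\HH$.
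\end{proof}

The second lemma is the simplest case of Rogosinski's theorem on partial sums \cite{Rog23}.

\begin{lemma}\label{lem:rog}
If $g$ is holomorphic near the disc $|z|\le\rho$ and $|g|\le R$ on that disc, then
$|g(0)+sg'(0)|\le R$ whenever $|s|\le\rho/2$.
\end{lemma}
\begin{proof}
By Cauchy's formula,
\[g(0)+sg'(0)=\frac1{2\pi}\int_0^{2\pi}g(\rho e^{\ii\tau})
\Big(1+2\re\frac{se^{-\ii\tau}}{\rho}\Big)\,d\tau .\]
The factor in parentheses is nonnegative and has mean $1$.
\end{proof}

\section{Changing One Column}\label{sec:column}

\begin{proof}[Proof of Theorem \ref{thm:column}]
Let $i$ be the column in question. For $u\in\R^m_{\ge0}$, let $w[u]$ be $w$ with its $i$th column
replaced by $u$. Put
\[a(t):=q(tw[0]),\qquad
f_u(t):=-\frac1{a(t)}\sum_{b=1}^m u_b\,\frac{\partial q}{\partial w_{bi}}(tw[0]).\]
By (a) and (b), $f_u$ is a real rational function with $f_u(0)=0$. Taking $y_i=s$ and all other
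$y_\ell$ equal to $t$, property (a) gives
\begin{equation}\label{eq:factor}
q(w[u]Y)=a(t)\big(1-sf_u(t)\big)\qquad\text{whenever }a(t)\ne0.
\end{equation}
Let $t\in\HH$. Lemma \ref{lem:stable} shows that $a(t)\neq0$ and that $f_u(t)\ne1/s$ for all
$s\in\HH$. In other words, $\im f_u\ge0$ on $\HH$. Hence at every real $t$ with $a(t)\ne0$,
\[f_u'(t)=\lim_{\eta\downarrow0}\frac{\im f_u(t+\ii\eta)}{\eta}\ge0.\]
Let $t_0$ be the least positive zero of $a$, or $\infty$ if there is none. On $[0,t_0)$ we have
$a>0$, and every $f_u$ is nonnegative and nondecreasing.

Setting $s=t$ in \eqref{eq:factor}, we get
\[q(tw[u])=a(t)\big(1-tf_u(t)\big)\le a(t),\qquad 0\le t<t_0 .\]
If $t_0\le1$, this would give $q(t_0w)\le0$ by continuity, contrary to the admissibility of $w$.
So $t_0>1$. As $tf_u(t)$ is nondecreasing on $[0,1]$, we conclude that
\[w[u]\text{ is admissible}\iff f_u(1)<1\iff q(w[u])>0 .\]
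This proves the first case. The second follows because $f_u(1)$ is linear in $u$ and nonnegative
for $u\ge0$, so that decreasing $u$ cannot increase it.
\end{proof}

\section{A Zero-Free Polydisc}\label{sec:polydisc}

Theorem \ref{thm:uniform} follows from a statement about arbitrary complex polynomials. Write
$\Delta_\rho=\{z\in\C:|z|\le\rho\}$.

\begin{proposition}\label{prop:polydisc}
Let $\rho,R>0$. Suppose that the polynomial $p$ has no zeros in $\Delta_\rho^n$, and that
$|\partial_ip/p|\le R$ there for all $i$. Then $Lp$ has no zeros in $\Delta_\theta^n$, where
$\theta=(R+2/\rho)^{-1}$.
\end{proposition}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Fix $\zeta\in\Delta_\theta$, and for
$y'=(y_1,\ldots,y_{n-1})$ let $\tilde p(y'):=(L_np)(y',\zeta)$. Since
$(Lp)(y',\zeta)=(L\tilde p)(y')$, it is enough to show that $\tilde p$ satisfies the hypotheses
with the same $\rho$ and $R$.

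Put $\Phi_i=\partial_ip/p$. Let $y'\in\Delta_\rho^{n-1}$, and evaluate $p$, the $\Phi_i$ and their
derivatives at $(y',0)$. As $|\zeta\Phi_n|\le\theta R<1$, we have
\[\tilde p=p\cdot(1+\zeta\Phi_n)\ne0.\]
For $i<n$, logarithmic differentiation and the symmetry $\partial_i\Phi_n=\partial_n\Phi_i$ give
\begin{equation}\label{eq:update}
\frac{\partial_i\tilde p}{\tilde p}=\Phi_i+s\,\partial_n\Phi_i,
\qquad s:=\frac{\zeta}{1+\zeta\Phi_n}.
\end{equation}
Here $|s|\le\theta/(1-\theta R)=\rho/2$. Lemma \ref{lem:rog}, applied to $g(z)=\Phi_i(y',z)$, now
shows that $|\partial_i\tilde p/\tilde p|\le R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Let $p=\prod_b\det[I-YM_b]$ and $0<\rho<1$. For $y\in\Delta_\rho^n$ we have $\|YM_b\|\le\rho$, so
$p(y)\ne0$. Using $(I-YM_b)^{-1}=I+(I-YM_b)^{-1}YM_b$ and $e_i^*M_be_i=0$, we find
\[-\frac{\partial_ip}{p}=\sum_b e_i^*M_b(I-YM_b)^{-1}e_i
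=\sum_b(M_be_i)^*(I-YM_b)^{-1}Y(M_be_i).\]
This has modulus at most $R:=v\rho/(1-\rho)$. Choose $1/\rho=1+\sqrt{v/2}$. Then $R=\sqrt{2v}$
and $R+2/\rho=\sqrt{8v}+2=1/\theta$. By \eqref{eq:L} and Proposition \ref{prop:polydisc},
\[q(t\theta\mathbf 1)=(Lp)(t\theta,\ldots,t\theta)\ne0,\qquad t\in[0,1].\]
This function of $t$ is real and equals $1$ at $t=0$, so it is positive on $[0,1]$.
\end{proof}

\section{Joint Paving}\label{sec:paving}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $\sigma>0$. Index the rows by pairs $(c,j)\in[r]\times[k]$, and take
$M_{(c,j)}=A^{(j)}$. By Theorem \ref{thm:uniform} with $v=r\sigma^2$, the array $\theta\mathbf 1$ is
admissible, where
\[\frac1{r\theta}=\sigma\sqrt{\frac8r}+\frac2r .\]
Let $u^c$ be the column with entries $r\theta$ in the rows $(c,1),\ldots,(c,k)$ and $0$ elsewhere.
The constant column $\theta$ is the average of $u^1,\ldots,u^r$.

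We replace the columns one at a time. Suppose that the current array $w$ is admissible and that
its $i$th column is still the constant $\theta$. By (a), the positive number $q(w)$ is the average
of the $r$ values obtained on replacing that column by $u^1,\ldots,u^r$. Choose a $c$ whose value
is positive, make the replacement, and put $i$ in $X_c$. The new array is admissible by the first
case of Theorem \ref{thm:column}. After $n$ steps we have a partition of $[n]$ and an admissible
array with $W_{(c,j)}=r\theta P_{X_c}$.

Now fix $(c,j)$ and set all other rows to zero, one column at a time. The array remains admissible
by the second case of Theorem \ref{thm:column}. By (c),
\[\det\big[I-t\,r\theta\,P_{X_c}A^{(j)}P_{X_c}\big]
=\det\big[I-t\,r\theta\,P_{X_c}A^{(j)}\big]>0,\qquad t\in[0,1].\]
Therefore $P_{X_c}A^{(j)}P_{X_c}$ has no eigenvalue in $[1/(r\theta),\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:paving}]
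Take $r=\lceil12k\epsilon^{-2}\rceil\le13k\epsilon^{-2}$. Since $\sigma^2\le k$ and $\epsilon\le1$, the
bound in Theorem \ref{thm:main} is at most $(\sqrt{2/3}+1/6)\,\epsilon<\epsilon$.
\end{proof}

Anderson's conjecture, with the optimal order of $r$, follows by the reduction used in \cite{RS17}.

\begin{corollary}
For every zero diagonal contraction $A\in M_n(\C)$ and every $r\ge1$, there is a partition
$X_1\amalg\cdots\amalg X_r=[n]$ with $\|P_{X_c}AP_{X_c}\|<8/\sqrt r+4/r$ for all $c$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:main} to the four matrices $\pm\re A$ and $\pm\im A$, for which
$\sigma^2=\max_i(A^*A+AA^*)_{ii}\le2$. The compressions of $\re A$ and $\im A$ then have norm less than
$4/\sqrt r+2/r$, and the triangle inequality completes the proof.
\end{proof}

\section{Concluding remarks}

\subsection{Both terms are needed}
Neither term in Theorem \ref{thm:main} can be improved by more than a constant factor. For the first,
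take $n=r+1$ and $0<\delta\le1$, and use one matrix $\delta(e_ie_\ell^*+e_\ell e_i^*)$ for each pair
$i<\ell$. Then $\sigma^2=r\delta^2$. Some block contains two indices, so some compression has the
eigenvalue $\delta=\sigma/\sqrt r$.

For the second, take the single matrix whose off-diagonal entries all equal $1/(n-1)$. Then
$\sigma^2=1/(n-1)$, while the largest block has an eigenvalue at least $(n/r-1)/(n-1)$. As $n\to\infty$,
these quantities tend to $0$ and $1/r$.

\subsection{Algorithms}
The paving is found from at most $rn$ evaluations of $q$. However, $q$ is a sum of exponentially many
terms, and the proof does not provide a polynomial time algorithm.

\end{document}
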